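\documentclass[letterpaper,DIV=13]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\1}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{Dimerization and exponential clustering in antiferromagnetic spin chains through linearly increasing couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman, Duminil-Copin and Warzel proved that the spin-$S$ chain with singlet-projection interaction dimerizes for all $S>1/2$, with exponential decay of truncated correlations in space and imaginary time. We give a short proof of both statements by showing that the open chains are uniformly gapped. The main step concerns an auxiliary XXZ chain whose couplings grow linearly with position, in which a symmetry of the loop weights acts as a uniform magnetic field. The proof uses no Bethe ansatz, star--triangle transformation, Russo--Seymour--Welsh theory or analysis of infinite clusters. It also yields the N\'eel order of the XXZ chain at every $\Delta>1$.
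\end{abstract}

\section{Introduction}

This note concerns the ground-states of two antiferromagnetic chains which are governed by one system of random loops, each loop carrying a weight $n$. For the spin-$S$ chain whose interaction projects on singlets, $n=2S+1$. For the spin-$1/2$ XXZ chain at anisotropy $\Delta=\cosh\lambda$, $n=2\cosh\lambda$. The two families meet at $n=2$ in the Heisenberg antiferromagnet. For $n>2$ the first dimerizes and the second has N\'eel order.

Dimerization was predicted through exact solutions \cite{Aff,BB,Klu}. Aizenman and Nachtergaele \cite{AN} introduced the loops and showed that the only alternative is slow decay of correlations. Nachtergaele and Ueltschi \cite{NU} settled $S\ge8$, and Aizenman, Duminil-Copin and Warzel \cite{ADW} the whole range. Their proof of symmetry breaking adapts an argument of Ray and Spinka \cite{RS}. The exponential decay is imported from \cite{DLM}, where results for the square lattice \cite{DST,DGHMT} are transported to the quantum model by star--triangle transformations. Even on the square lattice, the shortest route to exponential decay known to us passes through the dichotomy theorem of \cite{DST,DT}; see the discussion in \cite{DA}. Its proofs use Russo--Seymour--Welsh estimates and a rotation symmetry which the quantum model lacks.

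The proof below takes three general tools from the literature: the FKG inequality, the standard comparison properties of random-cluster measures, and the theorem that a spectral gap implies exponential clustering.

\subsection{The chain with singlet projections}

On $\Lambda_L=\{-L+1,\dots,L\}$ let
\[
H_{\rm AF}^{(L)}=-(2S+1)\sum_{u=-L+1}^{L-1}P^{(0)}_{u,u+1},
\]
where $P^{(0)}_{u,u+1}$ projects two neighboring spins $S$ on their singlet. The ground-state will be seen to be unique. Denote it by $\langle\cdot\rangle_L$ and its energy by $E_0$. For observables $F,G$ supported in finite sets $U,V$, the truncated imaginary-time correlation is
\[
\langle F(t);G\rangle_L=\langle F\,e^{-|t|(H^{(L)}_{\rm AF}-E_0)}\,G\rangle_L-\langle F\rangle_L\langle G\rangle_L\qquad(t\le0),
\]
with $F$ and $G$ exchanged on the right for $t>0$.\footnote{This is the usual time-ordered reading of the product in \cite{ADW}. Without time ordering the correlation can grow for $t>0$.} Following is the main theorem of \cite{ADW}.

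\begin{theorem}\label{thm:main}
For every $S>1/2$ the ground-states converge, along even and along odd $L$, to states $\langle\cdot\rangle_{\rm even}$ and $\langle\cdot\rangle_{\rm odd}$ with the following properties.
\begin{enumerate}
\item Each is the one-step translate of the other. They differ, and for all $j\in\mathbb Z$
\[
\langle P^{(0)}_{2j-1,2j}\rangle_{\rm even}>\langle P^{(0)}_{2j,2j+1}\rangle_{\rm even}.
\]
\item There is $\xi=\xi(S)<\infty$ such that for all $F,G$ as above and all $t\in\mathbb R$
\[
|\langle F(t);G\rangle_{\rm even}|\le C_FC_G\,e^{-(\dist(U,V)+|t|)/\xi},
\]
where $C_F$ depends only on $S$, $\|F\|$ and $|U|$, and likewise $C_G$.
\end{enumerate}
\end{theorem}

\subsection{The XXZ chain and a common spectral gap}

With Pauli matrices $\tau^x,\tau^y,\tau^z$ and $\Delta=\cosh\lambda$, let
\[
H^{(L)}_{\rm XXZ}=-\frac12\sum_{u=-L+1}^{L-1}\big[\tau^x_u\tau^x_{u+1}+\tau^y_u\tau^y_{u+1}+\Delta(1-\tau^z_u\tau^z_{u+1})\big]-\frac{\sinh\lambda}2\,(\tau^z_{-L+1}-\tau^z_L).
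\]
Theorem~\ref{thm:main} will be deduced from the next statement.

\begin{theorem}\label{thm:gap}
For $S>1/2$, respectively $\lambda>0$, the operators $H^{(L)}_{\rm AF}$ and $H^{(L)}_{\rm XXZ}$ have a unique ground-state and a spectral gap which is bounded below uniformly in $L$.
\end{theorem}

\begin{corollary}\label{cor:neel}
For $\lambda>0$ the ground-states of $H^{(L)}_{\rm XXZ}$ converge along even $L$ to a state with $\langle\tau^z_u\rangle=(-1)^{u+1}M_{\text{N\'eel}}$ and $M_{\text{N\'eel}}>0$. In particular, this state differs from its one-step translate and from its spin flip.
\end{corollary}

It is also stated in \cite{ADW} that the translate and the spin flip coincide. We do not reprove that addition to the XXZ result, which plays no role in Theorem~\ref{thm:main}.

\subsection{The idea of the proof}

Let $v(w)$ be the energy needed to raise the total spin of an XXZ chain of $w$ sites by one. For the loops, it is the cost per unit time of a pair of lines running along the time direction. It bounds the gap of both chains from below (Section~\ref{sec:cost}). We show that $\inf_w v(w)>0$ in two steps.
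\begin{enumerate}
\item \emph{The ratio $w\,v(w)/\log w$ is unbounded} (Section~\ref{sec:linear}). The change $\lambda\to-\lambda$ preserves the loop weight. With couplings $1,2,3,\dots$ it produces a uniform field, and this forces $2k$ lines to cost at least $2k^2\sinh\lambda$. They would be cheaper if $v(w)$ were $O(\log w/w)$.
\item \emph{One good scale suffices} (Section~\ref{sec:scales}). Once $v(w)$ is much larger than $\log w/w$, widening the chain by a constant factor lowers $v$ by only $O(\log w/w)$, which is summable. The spare logarithm pays for joining paths at prescribed points. This is what replaces Russo--Seymour--Welsh theory.
\end{enumerate}

Several ingredients have earlier sources. The chain with linear couplings generates Baxter's corner transfer matrix \cite{Bax}, whose symmetries and equidistant spectrum are studied in \cite{FM,Dav}. We need one inequality for finite chains, and prove it directly. Playing $\lambda$ against $-\lambda$ is the idea of \cite{RS}, and comparing boundary conditions through heights is as in \cite{GP}. D'Alimonte \cite{DA} composes two reflections to obtain a Gaussian law for the six-vertex height, of which Lemma~\ref{lem:quad} is a Hamiltonian counterpart. The pushing and cutting of crossings in Section~\ref{sec:scales} are modeled on Duminil-Copin and Tassion \cite{DT}.

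Throughout, $n>2$ is fixed, $\lambda>0$ solves $2\cosh\lambda=n$, and $s=\sinh\lambda$. Constants $c,C>0$ depend only on $n$.

\section{The common loop system}

We recall the representation of \cite{AN}.

\subsection{Rungs, lines and loops}

Conjugation by the product of single-site unitaries $\exp(i\frac\pi2\sum_u(-1)^uS^z_u)$ removes the signs from the singlet vector. Both Hamiltonians then read $-\sum_ue_u$, where $e_u=\ket\phi\bra\phi$ acts on the sites $u,u+1$ and
\[
\phi=\sum_{m=-S}^S\ket{m,-m}\qquad\text{or}\qquad\phi=e^{\lambda/2}\ket{+,-}+e^{-\lambda/2}\ket{-,+}.
\]
In both cases $\|\phi\|^2=n$ and $(\bra\phi\otimes1)(1\otimes\ket\phi)=1$. In the XXZ case, writing $\tau_u=\tau^z_u$,
\begin{equation}\label{eq:e}
e_u=\sigma_u+\Delta\,\1[\tau_u\ne\tau_{u+1}]+\tfrac s2(\tau_u-\tau_{u+1}),
\end{equation}
where $\sigma_u=\frac12(\tau^x_u\tau^x_{u+1}+\tau^y_u\tau^y_{u+1})$ exchanges two unequal spins.

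We allow $H=-\sum_uJ_ue_u$ with $J_u>0$, taking $J_u=1$ unless stated otherwise. The bond $(u,u+1)$, extended in time, is called \emph{column} $u$. Let $\omega$ be a Poisson process of \emph{rungs} with intensity $J_u$ in column $u$, let $\rho$ be its law, and let $D_\omega$ be the time-ordered product of the corresponding $e_u$. Then
\[
e^{-TH}=e^{T\sum_uJ_u}\int D_\omega\,\rho(d\omega).
\]
Draw the world line of each site, and replace each rung by two U-turns. By the two identities for $\phi$, the operator $D_\omega$ consists of
\begin{itemize}
\item a factor $n$ for each closed loop,
\item a copy of $\ket\phi$ or $\bra\phi$ for each arc with both ends at the top or both at the bottom,
\item the identity along each \emph{through-line}, meaning a line from the bottom to the top.
\end{itemize}
For an even number of sites, $\alpha=\phi\otimes\dots\otimes\phi$ closes all lines into loops. The loop measure is
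\[
\mu(d\omega)\ \propto\ \bra\alpha D_\omega\ket\alpha\,\rho(d\omega)=n^{\#\text{loops}}\rho(d\omega).
\]

\subsection{Two dual percolation processes}

Color the even columns $A$ and the odd ones $B$. A rung cuts its own column and bridges the two neighboring ones. Space-time thus splits into $A$-clusters and $B$-clusters, with the loops as their common boundaries. A rectangle is crossed either vertically by a $B$-path or horizontally by an $A$-path, and not both. A shift by one site exchanges the colors.

A \emph{strip} is an interval of sites extended in time, and its \emph{width} is the number of sites. The two columns adjacent to it carry no rungs and are called its \emph{walls}. A strip of even width is an $A$-\emph{strip} or a $B$-\emph{strip} according to the color of its walls. A strip of odd width has one wall of each color and is called \emph{mixed}. For even $L$, $\Lambda_L$ is an $A$-strip.

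On an $A$-strip, $\mu$ is the continuous-time random-cluster measure with $Q=n^2$ and $A$-wired boundary \cite{AN}. A configuration increases in $A$, and decreases in $B$, when rungs are added to $B$-columns or removed from $A$-columns. We use the following standard properties, which hold for all $Q\ge1$ (see \cite{AN,Gri} and \cite[Section~2]{DT}).
\begin{description}
\item[FKG.] Events which increase in the same color are positively correlated.
\item[Comparison.] Given the configuration outside a region, the law inside is the random-cluster measure with the induced boundary condition. The region may be found by exploration, as is the one to the left of the rightmost crossing. Wiring more of the boundary in one color, or moving an arc wired in that color inwards, increases the measure stochastically in that color.
\item[Finite energy.] The conditional intensity of rungs lies between $J_u/n$ and $nJ_u$. Changing the boundary condition at the top and bottom of a strip of width $w$ changes probabilities by a factor at most $n^{Cw}$. The measure on the infinite strip does not depend on this choice, and is invariant under time translations and reflections.
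\end{description}

\section{The cost of a vertical crossing}\label{sec:cost}

For the XXZ chain on $w$ sites with couplings $J$, let $E(M)$ be the lowest energy in the sector $\sum_u\tau_u=M$.

\begin{lemma}\label{lem:sectors}
$E(M)$ is unchanged by $M\to-M$ and by $\lambda\to-\lambda$. For even $w$, with $\mu$ taken on $[0,T]$,
\[
E(M)-E(0)=-\lim_{T\to\infty}\tfrac1T\log\mu(\text{at least $|M|$ through-lines}).
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the sum of the basis vectors of the sector. By Perron--Frobenius, $-E(M)$ is the growth rate of $\bra\Omega e^{-TH}\ket\Omega$. Arcs carry no net spin, so $\bra\Omega D_\omega\ket\Omega$ vanishes unless there are at least $|M|$ through-lines. Otherwise it equals $n^{\#\text{closed loops}}$, up to factors bounded in terms of $w$ and $n$.
\end{proof}

For even $w$ and $J\equiv1$ put
\[
v(w)=E(2)-E(0),
\]
and for real $x\ge2$ put $v(x)=v(2\lfloor x/2\rfloor)$. An $A$-strip has through-lines exactly when a $B$-path crosses it vertically, so $v(w)$ is the decay rate of that crossing probability. By comparison $v$ is non-increasing, and $v(2)=n$.

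Let $\pi_w(T)$ be the same crossing probability when the top and the bottom are wired together in color $B$. It is submultiplicative in $T$ by comparison, and has the same decay rate by finite energy. Hence
\begin{equation}\label{eq:wired}
\pi_w(T)\ge e^{-v(w)T}\qquad\text{for all }T.
\end{equation}

The next lemma uses the covariance argument of \cite[Section~7]{AN}.

\begin{lemma}\label{lem:gap}
For both chains on an even number $w$ of sites, the two lowest eigenvalues, counted with multiplicity, differ by at least $v(w)$. The vector $\alpha$ is not orthogonal to the ground-state space.
\end{lemma}
\begin{proof}
Work on an $A$-strip of height $T$, and let $q$ be the probability of a vertical $B$-crossing. The operator $\hat D=D_\omega/\bra\alpha D_\omega\ket\alpha$ takes finitely many values, and
\[
\mu[\hat D]=e^{-TH}/\bra\alpha e^{-TH}\ket\alpha .
\]
The boundedness of this ratio proves the second claim. In the absence of a crossing, $\hat D=\ket f\bra g$. Here $f$ depends only on the partition of the $B$-columns at the top into $B$-connected classes, and $g$ only on the partition at the bottom.

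Any function of a partition is a linear combination of indicators of events ``the partition is at least as coarse as a given one''. These events increase in $B$. If $\mathcal E$ and $\mathcal E'$ are such events for the top and the bottom, then
\[
0\le\mu(\mathcal E\cap\mathcal E')-\mu(\mathcal E)\mu(\mathcal E')\le q .
\]
The first inequality is FKG. For the second, reveal the $B$-clusters which meet the bottom. This decides $\mathcal E'$. If none of them reaches the top, what remains is a smaller $A$-wired region, where $\mathcal E$ has probability at most $\mu(\mathcal E)$.

Thus $\mu[\hat D]$ is within $C_wq$ of the rank-one operator $\ket{\mu[f]}\bra{\mu[g]}$, with $C_w$ independent of $T$. Its second eigenvalue is therefore at most $C_wq$, while its first is at least $\|\alpha\|^{-2}$. Let $T\to\infty$.
\end{proof}

We use the exponential clustering theorem \cite{HK,NS} in the following form. It is \cite[Theorem~4.1]{NS}, combined with the trivial bound $e^{-\gamma t}$ for large $t$ or small distance. \emph{Let a nearest-neighbor chain with interactions of norm at most $n$ have a unique ground-state and a gap at least $\gamma\in(0,n]$. Then for $F,G$ supported in $U,V$ and $t\ge0$,}
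\begin{equation}\label{eq:cluster}
\big|\langle Fe^{-t(H-E_0)}G\rangle-\langle F\rangle\langle G\rangle\big|\le C\,|U|\,\|F\|\,\|G\|\,e^{-c\gamma(\dist(U,V)+t)} .
\end{equation}
This lets $v$ control horizontal paths as well as vertical ones.

\begin{lemma}\label{lem:paths}
Suppose $v(w)\ge\gamma>0$. In the infinite $A$-strip of width $w$, the probability that a given rectangle $R$ with integer corners contains a $B$-path of diameter at least $d$ is at most $C\gamma^{-2}|R|^2e^{-c\gamma d}$.
\end{lemma}
\begin{proof}
Insert $\tau^x$ at $(u,t)$ and at $(u',t')$ in the expansion for the XXZ chain. All contributions are non-negative. If the two points lie on one loop, that loop admits two spin assignments. They are opposite, so their weights are reciprocal and add up to at least $2$, in place of $n$. Hence, in the ground-state,
\[
\mu\big((u,t)\text{ and }(u',t')\text{ lie on one loop}\big)\le\tfrac n2\,\langle\tau^x_u\,e^{-|t-t'|(H-E_0)}\,\tau^x_{u'}\rangle\le Ce^{-c\gamma(|u-u'|+|t-t'|)} .
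\]
The last step uses Lemma~\ref{lem:gap}, \eqref{eq:cluster} and $\langle\tau^x_u\rangle=0$.

Suppose that points at times $t,t'$ in columns $x\le x'$ belong to one $B$-cluster. The cluster is bounded, and its outer loop visits $(u,t)$ and $(u',t')$ for some $u\le x$ and $u'>x'$. Summing over $u,u'$ bounds the probability of this by $C\gamma^{-2}e^{-c\gamma(x'-x+|t-t'|)}$.

By FKG, the same bound holds for two unit time segments of $B$-columns, since with probability at least $e^{-2n}$ neither is cut. Now sum over pairs of such segments meeting $R$.
\end{proof}

\section{A chain with linearly increasing couplings}\label{sec:linear}

In this section $E_w(M)$ is the lowest energy of the XXZ chain on $\{1,\dots,w\}$, with $J_u=u$, in the sector $M$.

\begin{lemma}\label{lem:quad}
For even $w\ge2k$ one has $E_w(2k)-E_w(0)\ge2sk^2$.
\end{lemma}
\begin{proof}
Let $X_w=-\sum_{u<w}u\,(\sigma_u+\Delta\1[\tau_u\ne\tau_{u+1}])$, which is even in $\lambda$. Summation by parts in \eqref{eq:e} gives
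\[
-\sum_{u<w}u\,e_u=X_w+\tfrac s2\,w\tau_w-\tfrac s2\sum_{u\le w}\tau_u .
\]
By Lemma~\ref{lem:sectors}, applied at $\lambda$ and at $-\lambda$, the lowest energy of
\[
X_w^\pm:=X_w\pm\tfrac s2\,w\tau_w
\]
in the sector $M$ is therefore $E_w(M)\pm sM/2$.

We compare $X^+_w$ with $X^-_{w-1}$. Encode the spins by heights, with $h_w=0$ and $\tau_u=h_u-h_{u-1}$, so that $h_0=-M$. Then $\sigma_u$ changes $h_u$ by $\pm2$, and $X^+_w=-\sum_uu\sigma_u-V$ with
\[
V(h)=\Delta\sum_{u<w}u\Big(1-\tfrac14(h_{u+1}-h_{u-1})^2\Big)+\tfrac s2\,w\,h_{w-1}.
\]
Approximate $e^{-TX^+_w}$ by $\big(e^{\varepsilon V}\prod_u(1+\varepsilon u\sigma_u)\big)^{T/\varepsilon}$. The sum of its matrix elements in the sectors $M$ and $M+2$ is a sum over trajectories of height profiles, with $h_0\in\{-M,-M-2\}$. These trajectories form a distributive lattice under pointwise maximum and minimum. A step from $h_u$ to $h_u'$ has weight $(\varepsilon u)^{(h_u-h_u')^2/4}$. So for $\varepsilon w<1$ all interactions are quadratic and ferromagnetic, and the FKG inequality \cite{FKG} applies.

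Let $f$ be the indicator that $h_{w-1}=1$ throughout, multiplied by
\[
\exp\big(\tfrac\varepsilon2(w-1)(\Delta-s)\,h_{w-2}\big)
\]
for each factor $e^{\varepsilon V}$. Since $\Delta>s$, the function $f$ is increasing. By FKG its mean given $h_0=-M$ is at least its mean given $h_0=-M-2$.

When $h_{w-1}=1$, the last bond contributes $\frac\Delta2(w-1)\tau_{w-1}$ to $V$, up to a constant, and the exponential factors replace this $\Delta$ by $s$. Thus inserting $f$ turns $X_w^+$ in the sector $M$ into $X^-_{w-1}$ in the sector $M+1$, up to an additive constant which does not depend on $M$. Letting $\varepsilon\to0$ and then $T\to\infty$, we find that
\[
\big[E_{w-1}(M+1)-\tfrac s2(M+1)\big]-\big[E_w(M)+\tfrac s2M\big]
\]
does not decrease when $M$ is replaced by $M+2$. In terms of $g_w(M)=E_w(M+2)-E_w(M)$, this reads
\[
g_{w-1}(M+1)\ge g_w(M)+2s .
\]
For odd lengths $g(-1)=0$, by Lemma~\ref{lem:sectors}. Hence for $M\ge0$
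\[
g_w(M)\ge g_{w+M+1}(-1)+2s(M+1)=2s(M+1).
\]
Summing over $M=0,2,\dots,2k-2$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:log}
The sequence $r_i=2^iv(2^i)/i$ is unbounded.
\end{proposition}
\begin{proof}
Starting at the site $1$, place $2k$ strips of even widths $w_1,\dots,w_{2k}$, each followed by one spare site. They are alternately $A$-strips and $B$-strips. Put $x_j=\sum_{l\le j}(w_l+1)$, and consider the chain of $x_{2k}$ sites with $J_u=u$. If each strip is crossed vertically in the color opposite to its walls, then there are at least $2k$ through-lines.

Given all rungs outside the $j$th strip, its crossing is at least as likely as when the strip is isolated. In the latter case the decay rate is $E(2)-E(0)$ for the strip's own Hamiltonian. That operator is within $nw_j^2$, in norm, of $x_j$ times the one with unit couplings. Lemmas~\ref{lem:sectors} and~\ref{lem:quad} therefore give
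\[
2sk^2\le\sum_{j=1}^{2k}\big(x_j\,v(w_j)+2nw_j^2\big).
\]

Fix $I$ and $K\ge I$. For $i=1,\dots,I$ in this order, take $2\lceil K/i\rceil$ strips of width $2^i$. Those of width $2^i$ have $x_j\le CK2^i/i$. Dividing by $K^2$ and letting $K\to\infty$, we get
\[
2s\Big(\sum_{i\le I}\frac1i\Big)^2\le C\sum_{i\le I}\frac{r_i}{i}.
\]
Since $s>0$ and the harmonic series diverges, $r_i$ cannot be bounded.
\end{proof}

\section{From one scale to all scales}\label{sec:scales}

For odd $W$, let $\nu$ be the measure on the infinite mixed strip $\{1,\dots,W\}$, whose left wall has color $A$. Let $\mathcal V_T$ be the event that a $B$-path crosses $[1,\frac23W]\times[0,T]$ vertically. The quantity
\[
p(W)=\limsup_{T\to\infty}\,-\tfrac1T\log\nu(\mathcal V_T)
\]
is the cost of bringing the color of one wall a third of the way towards the other. By symmetry it is the same for either color. Below, $W$ is large and horizontal coordinates are rounded to integers; the numerical constants leave room for this.

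\begin{lemma}\label{lem:push}
For large even $W$ there is an odd $W'$ with $|W'-W/3|\le2$ such that
\[
v(0.9W)\le v(W)+p(W-1)+p(W').
\]
\end{lemma}
\begin{proof}
Consider the $A$-strip $\{1,\dots,W\}$ of height $T\to\infty$. All crossings are vertical, and we ignore factors $e^{o(T)}$. A $B$-crossing exists with probability $e^{-v(W)T}$.

Condition on the rightmost one. Compared with the mixed strip $\{1,\dots,W-1\}$, the region to its left has its $B$-wired side moved inwards. So with conditional probability at least $e^{-p(W-1)T}$ there is a $B$-crossing within $[1,\frac23W]$.

Next let $a$ be the first even site beyond $\frac23W$, and condition on all rungs to its left. The configuration in $\{a,\dots,W\}$ is at least as large in $A$ as in the mixed strip with these $W'$ sites. So with conditional probability at least $e^{-p(W')T}$ there is also an $A$-crossing within $[a,a+\frac23W']$.

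On the other hand, given the rightmost such $A$-crossing, the region to its left is $A$-wired. Since $\frac23+\frac29<0.9$, it lies in an $A$-strip of width at most $0.9W$. The two crossings therefore occur together with probability at most $e^{-v(0.9W)T}$.
\end{proof}

\begin{lemma}\label{lem:cheap}
There is $C_1$ such that, for odd $W\ge C_1$, the conditions
\[
v(0.7W)\ge\gamma,\qquad v(W/7)\le64\gamma,\qquad\gamma W\ge C_1\log W
\]
imply $p(W)\le C_1\log W/W$.
\end{lemma}
\begin{proof}
Let $T=\lfloor c_1W\rfloor$, with a small constant $c_1$ fixed below. It suffices to show that $\nu(\mathcal V_T)\ge1/4$. Indeed, there are then two columns $x,y$ such that $(x,0)$ and $(y,T)$ are $B$-connected within the rectangle with probability at least $1/(4W^2)$. Successive time reflections of this event join up into a long crossing. By FKG, $\nu(\mathcal V_{jT})\ge(4W^2)^{-j}$, so that $p(W)\le\log(4W^2)/T$.

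Suppose then that $\nu(\mathcal V_T)<1/4$. In any time window of length $T$, with probability more than $3/4$ an $A$-path runs from the left wall to $\frac23W$. Reflection about the central site exchanges the colors, so with the same probability a $B$-path runs from the right wall to $\frac13W$. Hence the following occur together with probability at least $1/4$:
\begin{itemize}
\item $A$-paths run from the left wall to $\frac23W$ in both windows $[-T,0]$ and $[T,2T]$;
\item $R=[1,\frac12W]\times[0,T]$ contains a $B$-path of diameter at least $W/7$.
\end{itemize}

Fix a $B$-strip of width at least $W/7$ between $\frac12W$ and $\frac23W$. Condition on the lowest $A$-path in the lower window, on the highest one in the upper window, and on all rungs except those lying between these two paths within that strip. The two paths are wired together through the left wall. By comparison and \eqref{eq:wired}, with colors exchanged, an $A$-path in the strip joins them with conditional probability at least $e^{-3Tv(W/7)}\ge e^{-192\gamma T}$.

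When this happens, $R$ is enclosed by a circuit of color $A$, formed by the left wall and paths to the left of $\frac23W$. Inside the outermost such circuit the measure is $A$-wired, in a subregion of an $A$-strip of width at most $0.7W$. Comparison and Lemma~\ref{lem:paths} thus give
\[
\tfrac14e^{-192\gamma T}\le C\gamma^{-2}(WT)^2e^{-c\gamma W/7}.
\]
Fix $c_1\le1$ with $192c_1\le c/14$. As $\gamma^{-1}\le W$, we obtain $e^{c\gamma W/14}\le CW^6$. This is false if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:gap} it suffices to show that $\inf_wv(w)>0$. By Proposition~\ref{prop:log} we can choose $i$ such that $i$ and $r_i$ are as large as we wish and $r_i\ge r_l$ for all $l\le i$. Put $W_0=2^i$ and $\gamma=v(W_0)/2$. Then $v(W_0/32)\le64\gamma$, and $\gamma W_0/\log W_0$ is as large as we wish.

Let $W_{j+1}$ be the largest even integer not exceeding $W_j/0.9$. Suppose that $v(W_j)\ge\gamma$, and apply Lemma~\ref{lem:push} with $W=W_{j+1}$. Both mixed strips which occur there satisfy the conditions of Lemma~\ref{lem:cheap}, since $v$ is non-increasing. Hence
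\[
v(W_{j+1})\ge v(W_j)-C\,\frac{\log W_j}{W_j}.
\]
The widths grow geometrically, so these losses add up to at most $C\log W_0/W_0$, which is less than $\gamma$ by our choice of $i$. By induction $v(W_j)\ge\gamma$ for all $j$, and thus $v\ge\gamma$ everywhere.
\end{proof}

\section{The broken symmetries}

\subsection{The infinite-volume limit}

Let $Y_R$ be the number of rungs in the $B$-columns of a rectangle $R$, minus the number in its $A$-columns. If $\mu'$ is larger in $A$ than $\mu$, a monotone coupling shows that their restrictions to $R$ satisfy
\begin{equation}\label{eq:tv}
\|\mu'-\mu\|_{{\rm TV},R}\le\mu'[Y_R]-\mu[Y_R].
\end{equation}
The measures on infinite $A$-strips decrease in $A$ as the strip widens, and $\mu[Y_R]$ stays bounded. So along any sequence of $A$-strips exhausting $\mathbb Z$ they converge, in total variation on each rectangle, to one limit $\mu^A$. This limit is invariant under even shifts. Its one-step shift $\mu^B$ is the limit for $B$-strips, and is smaller in $A$.

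For an observable $F$ supported in an interval $U$, insertion in the expansion gives $\langle F\rangle=\mu[\Phi_F]$. Here $\Phi_F(\omega)$ is the ratio of the weights with and without $F$. It depends only on the loops through $U\times\{0\}$. It takes finitely many values, since non-crossing arcs can join the points of an interval from outside in only finitely many ways.

By Lemma~\ref{lem:paths} and $\inf v>0$, loops near a given point, or surrounding it, have exponentially decaying diameter, uniformly in the strip. Hence the ground-states of both chains converge along $A$-strips, and along $B$-strips, and each limit is the one-step translate of the other. For $H_{\rm AF}$ the same argument covers two observables at different times, since cutting a fixed number of lines changes the weight by at most a bounded factor.

\subsection{Dimerization and decay of correlations for $S>1/2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
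Part~2 follows from Theorem~\ref{thm:gap} and \eqref{eq:cluster}, which holds uniformly in $L$.

For part~1 only the energy oscillation remains. The density of rungs in column $u$ is $\langle e_u\rangle$, which for the original chain is $n\langle P^{(0)}_{u,u+1}\rangle$. Let $\rho_A$ and $\rho_B$ be its values on $A$-columns and on $B$-columns under $\mu^A$. Under $\mu^B$ they are exchanged.

Take a square $R$ of large even side $r$. By Lemma~\ref{lem:paths}, a vertical $B$-crossing of $R$ has probability at most $1/4$ under $\mu^A$. Likewise a horizontal $A$-crossing has probability at most $1/4$ under $\mu^B$, so there the vertical $B$-crossing has probability at least $3/4$. By \eqref{eq:tv},
\[
\tfrac12\le\mu^A[Y_R]-\mu^B[Y_R]=r^2(\rho_B-\rho_A).
\]
The bonds $(2j-1,2j)$ are the $B$-columns, so this is the asserted inequality.
\end{proof}

\subsection{N\'eel order for $\Delta>1$}

\begin{proof}[Proof of Corollary~\ref{cor:neel}]
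Put $h_u=\sum_{x\le u}\tau_x$. Given $\omega$, each loop surrounding column $u$ at time $0$ adds $\pm1$ to $h_u$, with probabilities $e^{\pm\lambda}/n$. So $\langle h_u\rangle_L$ is $\tanh\lambda$ times the mean number of these loops. Along even $L$ it converges to some $a\ge0$ for even $u$, and to some $b\ge\tanh\lambda$ for odd $u$. Along odd $L$ the two values are exchanged.

Use the trajectories of Lemma~\ref{lem:quad} with unit couplings, and insert the increasing function $f$ at both ends. This produces the chain on $\Lambda_{L-1}$ with reversed boundary field and heights raised by one. By FKG, $\langle h_u\rangle_L\le1-\langle h_u\rangle_{L-1}$. Thus $0<a+b\le1$.

Let $\bar h=\frac1r\sum_{u=1}^rh_u$. Its variance is at most $\langle[\bar h,[H,\bar h]]\rangle$ divided by twice the gap, hence at most $C/r$. The local observable $\sin\pi(\bar h-h_0)$, a twist in the manner of \cite{LSM}, is odd under the spin flip. For even $L$ the height $h_0$ is even, so in the limiting state its expectation tends to $\sin\frac\pi2(a+b)>0$ as $r\to\infty$. The law of the $z$-spins is therefore not flip invariant.

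We finish as in \cite{ADW}. Expand in loops at $\lambda=0$, treating the remaining diagonal terms of \eqref{eq:e} as a potential. Given the rungs, $\kappa_u=(-1)^{u+1}\tau_u$ is constant on each loop, and these constants form a ferromagnetic Ising model in a non-negative field. So the law of $\kappa$ stochastically dominates that of $-\kappa$, also after averaging and in the limit. The two laws differ, so their means differ. This gives $M_{\text{N\'eel}}=\langle\kappa_u\rangle=b-a>0$.
\end{proof}

\section*{Postscript: where the threshold enters}

In the proof of the gap, the strict inequality $n>2$ is used once, through $s>0$ in Proposition~\ref{prop:log}. Sections~\ref{sec:cost} and~\ref{sec:scales} apply also at $n=2$, where they show that a gapless chain must have $v(w)=O(\log w/w)$. The argument makes no attempt at the size of the gap, for which the exact solution remains the guide.

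\begin{thebibliography}{99}
\small
\bibitem{Aff} I. Affleck, Exact results on the dimerisation transition in $SU(n)$ antiferromagnetic chains. J. Phys.: Condens. Matter 2 (1990).
\bibitem{ADW} M. Aizenman, H. Duminil-Copin, S. Warzel, Dimerization and N\'eel order in different quantum spin chains through a shared loop representation. Ann. Henri Poincar\'e 21 (2020); arXiv:2002.02543.
\bibitem{AN} M. Aizenman, B. Nachtergaele, Geometric aspects of quantum spin states. Commun. Math. Phys. 164 (1994).
\bibitem{BB} M. N. Barber, M. T. Batchelor, Spectrum of the biquadratic spin-1 antiferromagnetic chain. Phys. Rev. B 40 (1989).
\bibitem{Bax} R. J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}. Academic Press, 1982.
\bibitem{DA} L. D'Alimonte, Baxter's formulas for planar critical FK-percolation with $q>4$ and the isotropic antiferroelectric 6-vertex model. arXiv:2612.13690.
\bibitem{Dav} B. Davies, Infinite dimensional symmetry of corner transfer matrices. arXiv:hep-th/9312141.
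\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, V. Tassion, Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. arXiv:1611.09877.
\bibitem{DLM} H. Duminil-Copin, J.-H. Li, I. Manolescu, Universality for the random-cluster model on isoradial graphs. Electron. J. Probab. 23 (2018).
\bibitem{DST} H. Duminil-Copin, V. Sidoravicius, V. Tassion, Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. Commun. Math. Phys. 349 (2017).
\bibitem{DT} H. Duminil-Copin, V. Tassion, Renormalization of crossing probabilities in the planar random-cluster model. arXiv:1901.08294.
\bibitem{FM} O. Foda, T. Miwa, Corner transfer matrices and quantum affine algebras. Int. J. Mod. Phys. A 7, Suppl. 1A (1992).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets. Commun. Math. Phys. 22 (1971).
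\bibitem{GP} A. Glazman, R. Peled, On the transition between the disordered and antiferroelectric phases of the 6-vertex model. arXiv:1909.03436.
\bibitem{Gri} G. Grimmett, \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{HK} M. B. Hastings, T. Koma, Spectral gap and exponential decay of correlations. Commun. Math. Phys. 265 (2006).
\bibitem{Klu} A. Kl\"umper, New results for $q$-state vertex models and the pure biquadratic spin-1 Hamiltonian. Europhys. Lett. 9 (1989).
\bibitem{LSM} E. Lieb, T. Schultz, D. Mattis, Two soluble models of an antiferromagnetic chain. Ann. Phys. 16 (1961).
\bibitem{NS} B. Nachtergaele, R. Sims, Locality estimates for quantum spin systems. In \emph{New Trends in Mathematical Physics}, Springer, 2009; arXiv:0712.3318.
\bibitem{NU} B. Nachtergaele, D. Ueltschi, A direct proof of dimerization in a family of $SU(n)$-invariant quantum spin chains. Lett. Math. Phys. 107 (2017).
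\bibitem{RS} G. Ray, Y. Spinka, A short proof of the discontinuity of phase transition in the planar random-cluster model with $q>4$. Commun. Math. Phys. 378 (2020).
\end{thebibliography}

\end{document}
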